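# A counting proof of the Dimakis–Wainwright–Ramchandran rate-distortion bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimakis, Wainwright and Ramchandran bounded the excess rate of a binary linear source code by the average overlap of its quantization balls. We prove their theorem by counting the fibres of one map and the edges leaving one set. The proof uses no randomized encoder, martingale or concentration inequality, and it gives an explicit bound at every blocklength. We also settle the borderline case in which the slack in their hypothesis tends to zero, and give a short derivation of their two corollaries for LDGM ensembles.

## 1. Statement and earlier work

Logarithms are to base 2, $H$ is the binary entropy function, and $|u|$ is the Hamming weight of a vector $u$. As in [1, §3.1], fix $0<D<\frac12$.

Let $G\in\mathbb F_2^{n\times m}$ be a generator matrix of rate $R=m/n$. It need not be sparse or have full rank. Let $S$ be uniform on $\mathbb F_2^n$, and put

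$$f(s)=\min_{z\in\mathbb F_2^m}|s+Gz|,\qquad d_n=\frac1n\,\mathbb E f(S).$$

Thus $d_n$ is the least average distortion that any encoder can attain with this code. A sequence of codes *achieves distortion $D$* if $\limsup d_n\le D$, as in [1, Lemma 1(b)].

Put

$$r=\lfloor Dn\rfloor,\qquad B=\{u\in\mathbb F_2^n:|u|\le r\},\qquad N(u)=\#\{z\in\mathbb F_2^m:u+Gz\in B\}.$$

For $U$ uniform on $B$, define the slack

$$\Delta_n=1-H(D)-\frac1n\log\mathbb E\frac1{N(U)}-R .$$

The main theorem of Dimakis, Wainwright and Ramchandran [1, Theorem 1] says that a sequence of codes with positive slack for all large $n$ cannot achieve distortion $D$. Their proof treats the slack as bounded away from zero, since it deduces exponential decay from it. We prove the theorem in the following quantitative form.

**Theorem A.** *For every $G$ and every integer $t\ge0$,*

$$\mathbb P\big(f(S)\le Dn+t\big)\le(1+1/D)^t\,2^{-n\Delta_n}.\tag{1}$$

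*Consequently, if $\Delta_n\ge\varepsilon>0$ for all large $n$, then*

$$\liminf_{n\to\infty}d_n\ \ge\ D+\frac{\varepsilon}{\log(1+1/D)}\ >\ D,$$

*so the codes do not achieve distortion $D$.*

The wording in [1] could also be read as allowing $\Delta_n>0$ to tend to zero. We cover that reading too.

**Theorem B.** *If $\Delta_n\ge0$ for all large $n$, then $\mathbb P(f(S)\le Dn)\to0$ and $n(d_n-D)\to+\infty$. In particular, for all large $n$, every encoder has average distortion greater than $D$.*

In this case $d_n$ can still converge to $D$ from above, as an example in Section 3 shows. So "$\Delta_n\ge\varepsilon$" cannot be weakened to "$\Delta_n>0$" in the asymptotic statement.

### Previous results

The only proof of the theorem that I know is the original one [1, §3]. It has two parts.

1. It introduces a randomized $D$-ball encoder and compares it with the optimal encoder, using a Doob martingale and the Azuma–Hoeffding inequality (Lemma 1 there).
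2. It computes the output distribution of that encoder (Lemma 2 there). It then normalizes this distribution to find the success probability and applies binomial asymptotics.

Kudekar and Urbanke [2] proved explicit degree-dependent bounds for individual LDGM codes, which improve the corollaries of [1]. They do not treat the quantity $\mathbb E[1/N(U)]$. They pass from covering to distortion by the elementary inequality $d_n\ge D\,\mathbb P(f(S)>Dn)$. Here that would give only $\liminf d_n\ge D$, which does not rule out achieving $D$. Nor can one simply apply it at a larger $D$, because the hypothesis is given at one radius and $N$ depends on the radius.

### What is new

- **A shorter and more elementary proof.** Section 2 is the entire proof of Theorem A. A fibre count replaces the encoder and its distribution, and an edge count replaces the martingale argument.
- **Stronger conclusions.** The bound (1), the explicit distortion gap, Theorem B and the borderline example are not in [1] or [2].

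The identity in Step 1 below is due to [1], and only its derivation differs. The edge count in Step 2 is a standard device. Iceland and Samorodnitsky [3, §3], for example, use a version of it in coset graphs.

## 2. Proof of Theorem A

Let $A_k=\{s:f(s)\le k\}$.

**Step 1: count fibres.** The map $(z,u)\mapsto u+Gz$ sends $\mathbb F_2^m\times B$ onto $A_r$. The fibre containing $(z,u)$ consists of the pairs $(z+y,\,u+Gy)$ with $u+Gy\in B$, so it has $N(u)$ elements. If each pair is given weight $1/N(u)$, each fibre therefore has total weight 1. Hence

$$|A_r|=2^m\sum_{u\in B}\frac1{N(u)}.$$

Dividing by $2^n$ and using the definition of $\Delta_n$ gives

$$\mathbb P(f(S)\le r)=b_n\,2^{-n\Delta_n},\qquad\text{where } b_n=|B|\,2^{-nH(D)}.\tag{2}$$

Here $b_n\le1$, because a vector of independent Bernoulli($D$) bits takes each value in $B$ with probability at least $2^{-nH(D)}$.

**Step 2: count edges.** Let $k\ge r$. A point of $A_{k+1}\setminus A_k$ has at least $k+1>Dn$ neighbours in $A_k$: flip any coordinate in which it differs from a fixed nearest codeword. A point of $A_k$ has only $n$ neighbours. So $Dn\,|A_{k+1}\setminus A_k|\le n\,|A_k|$, that is,

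$$|A_{k+1}|\le(1+1/D)\,|A_k|.\tag{3}$$

Starting from (2) and applying (3) $t$ times proves (1).

Now suppose $\Delta_n\ge\varepsilon$ for all large $n$. Fix $0<\delta<\varepsilon/\log(1+1/D)$ and take $t=\lfloor\delta n\rfloor$. The right side of (1) tends to zero, so

$$d_n\ \ge\ (D+t/n)\,\mathbb P\big(f(S)>Dn+t\big)\ \longrightarrow\ D+\delta .$$

Letting $\delta$ increase to $\varepsilon/\log(1+1/D)$ completes the proof. ∎

**Remarks.**

1. The proof applies along any subsequence. So $\limsup\Delta_n>0$ already prevents the codes from achieving $D$.
2. Step 2 also supplies a step left unargued in [1]. Lemma 1 there concerns the radii $(D+\epsilon)n$ with $\epsilon>0$, whereas the success probability is computed only at radius $Dn$. Inequality (3) connects these radii, and it makes that lemma unnecessary.
3. The endpoints need no new argument. At $D=0$ we have $\Delta_n=1-(\operatorname{rank}G)/n$, and the theorem of [1] reduces to Shannon's converse. At $D=\frac12$, equation (2) and the inclusion $B\subseteq A_r$ give $\Delta_n\le0$, so the hypothesis never holds.

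## 3. Vanishing slack

This section is needed only when $\Delta_n$ is allowed to tend to zero. We use the Poincaré inequality on the cube [5, Chapter 2]: for every $g:\mathbb F_2^n\to\mathbb R$,

$$\operatorname{Var}g(S)\le\frac14\sum_{i=1}^n\mathbb E\big(g(S)-g(S+e_i)\big)^2,\tag{4}$$

where $e_1,\dots,e_n$ are the unit vectors. It follows from Parseval's identity, since its two sides are $\sum_{T\neq\emptyset}\hat g(T)^2$ and $\sum_T|T|\,\hat g(T)^2$.

**Proof of Theorem B.** Put $p=\mathbb P(f(S)\le r)$ and $x=D/(1-D)<1$, and let $Y\sim\operatorname{Bin}(n,D)$. By (2) and $\Delta_n\ge0$,

$$p\le b_n=\sum_{k=0}^r\mathbb P(Y=k)\,x^{Dn-k}\le\frac{\max_k\mathbb P(Y=k)}{1-x}=O(n^{-1/2}),\tag{5}$$

where the last step is Stirling's formula. By (3), $\mathbb P(f(S)\le r+t)\to0$ for each fixed $t$. Hence $\mathbb E(f-r)_+\to\infty$.

Now let $g=(r-f)_+$. Flipping one bit changes $f$ by at most 1. So each squared difference in (4) is at most 1, and it vanishes unless $f(S)\le r$. This gives $\operatorname{Var}g\le np/4$. Since $g$ vanishes outside an event of probability $p$, Cauchy–Schwarz gives

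$$(\mathbb Eg)^2\le p\,\mathbb Eg^2\le \frac{np^2}{4}+p\,(\mathbb Eg)^2 .$$

By (5), it follows that $\mathbb Eg=O(1)$. Therefore

$$n(d_n-D)=(r-Dn)+\mathbb E(f-r)_+-\mathbb Eg\ \longrightarrow\ +\infty.\qquad∎$$

**Example: positive slack with $d_n\to D$.** Take $D=\frac14$ and $R=\frac13$. Let $n$ be a large multiple of 12, and put $\ell=\lceil n^{2/3}\rceil$. Split the coordinates into $n/3$ triples, and give $G$ one column supported in each triple. On $\ell$ triples this column reads $100$, and on the others it reads $111$. The matrix is sparse and has full rank.

Then $f(S)$ is a sum of $n/3$ independent terms in $[0,2]$. A triple of the first kind contributes mean $1$, and one of the second kind contributes mean $\frac34$. So $\mathbb Ef=(n+\ell)/4$, and $d_n\to D$.

Hoeffding's inequality [6] says that a sum of $q$ independent variables in $[0,2]$ falls at least $a$ below its mean with probability at most $e^{-a^2/(2q)}$. With $a=\ell/4$ and $q=n/3$, it gives

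$$\mathbb P(f(S)\le n/4)\le e^{-3n^{1/3}/32}.$$

Also $b_n\ge\mathbb P(Y=n/4)\ge1/(n+1)$, because $n/4$ is the mode of $Y$. By (2),

$$2^{-n\Delta_n}\le(n+1)\,e^{-3n^{1/3}/32}\to0 .$$

Thus $\Delta_n>0$ for all large $n$, although $d_n\to D$.

## 4. The two LDGM corollaries

Corollaries 1 and 2 of [1] say that, with probability tending to one, a random LDGM code can achieve distortion $D$ only if

$$R(1-\kappa)\ge1-H(D).\tag{6}$$

The constant $\kappa$ depends on the ensemble.

- In the check-regular ensemble, each of the $n$ checks picks $d_c$ of the $m$ information bits independently and uniformly. There $\kappa=\frac12e^{-(1-D)d_c/R}$.
- In the bit-check-regular ensemble, every information bit has degree $d_v$. There $\kappa$ is an explicit constant satisfying $0<\kappa\le\frac{d_v!}{2}(D/d_v)^{d_v}\le\frac12D^{d_v}$.

Both corollaries follow from the test-channel bound of Kudekar and Urbanke [2, Theorem 3], stated here for arbitrary column weights. The idea of the proof is theirs. Summing over information words and using Jensen's inequality removes their passage to infinite blocklength, summation by parts and largest-term estimate. Closely related generating-function estimates appear in [4].

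**Proposition C.** *Let $G$ have column weights $w_1,\dots,w_m$. Put $x=D/(1-D)$ and $\gamma=\frac1m\sum_j\log(1+x^{w_j})$. Then*

$$R(1-\gamma)\ \ge\ 1-H(D)-(d_n-D)\log(1/x).$$

*Proof.* If $Gz_0$ is a nearest codeword to $s$, then $|s+G(z_0+z)|\le f(s)+\sum_{j:z_j=1}w_j$. Summing over $z$ gives

$$\sum_z x^{|s+Gz|}\ \ge\ x^{f(s)}\prod_j(1+x^{w_j})=x^{f(s)}\,2^{m\gamma}.$$

Average over $s$ and apply Jensen's inequality:

$$2^m\Big(\frac{1+x}2\Big)^n\ \ge\ x^{nd_n}\,2^{m\gamma}.$$

Take logarithms and use $H(D)=\log(1+x)+D\log(1/x)$. ∎

For codes achieving $D$ we have $d_n\le D+o(1)$. So (6) follows once we show $\gamma\ge\kappa$, and we show $\gamma\ge2\kappa$.

Let $Y_j\ge w_j$ be the degree of information bit $j$, counting repeated edges. Since $\log(1+y)\ge y$ on $[0,1]$,

$$\gamma\ge\Gamma:=\frac1m\sum_jx^{Y_j}.$$

*Bit-check-regular ensemble.* Every code in the ensemble has $\Gamma=x^{d_v}\ge D^{d_v}\ge2\kappa$.

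*Check-regular ensemble.* The $nd_c$ edges choose their information bits independently. Hence

$$\mathbb Ex^{Y_j}=\Big(1-\frac{1-x}m\Big)^{nd_c}\longrightarrow e^{-(1-x)d_c/R},$$

and this limit exceeds $2\kappa$ because $x>D$. For $i\ne j$,

$$\mathbb Ex^{Y_i+Y_j}=\Big(1-\frac{2(1-x)}m\Big)^{nd_c}\le\mathbb Ex^{Y_i}\,\mathbb Ex^{Y_j}.$$

So $\operatorname{Var}\Gamma\le1/m$. By Chebyshev's inequality, $\Gamma\ge2\kappa$ with probability tending to one.

This proves both corollaries, with $2\kappa$ in place of $\kappa$.
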